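\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Virtually linear ideals of large regularity]{Differential forms, abelian varieties, and\\ virtually linear ideals of large regularity}
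\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang bounded the regularity of an $\m$-primary ideal whose resolution is virtually linear for $p$ steps by a linear function of the number of variables, and conjectured that the bound is sharp. We prove two asymptotic forms of this conjecture, for every $p$ and every generating degree $d\ge2$. First, we construct such ideals in $n+1$ variables with $n^{1+o(1)}$ generators and regularity $n^{1-o(1)}$. Their linear strands are dual to complexes of closed differential forms. Second, we show that the bound is optimal up to a factor depending only on $p$ when the linear complex is allowed to have redundant generators. This construction uses very general abelian varieties of type $(1,\dots,1,D)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $I$ be an ideal of $S=\CC[x_0,\dots,x_n]$ that is generated in a single degree $d\ge2$ and is primary to $\m=(x_0,\dots,x_n)$. Write $\mu(I)=\dim I_d$ and $W_i=\Tor_i^S(I,\CC)_{i+d}$. The first linear strand of the resolution of $I$ gives a complex on $\PP^n$
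\begin{equation}\label{eq:complex}
W_p\otimes\mc{O}(-p)\lra\cdots\lra W_1\otimes\mc{O}(-1)\lra W_0\otimes\mc{O}\lra\mc{O}(d)\lra0.
\end{equation}
Following Yang \cite{Y1}, the resolution of $I$ is \textbf{virtually linear for $p$ steps} if \eqref{eq:complex} is exact. This holds whenever the first $p$ syzygy matrices of $I$ are linear, in which case the resolution is \textbf{linear for $p$ steps}. Under the virtual hypothesis, Yang proved in \cite{Y1} that
\begin{equation}\label{eq:Yang}
\reg(S/I)\le\left\lceil\frac{n+1}{p+1}\right\rceil(d-1),
\end{equation}
and in \cite{Y3} that $I^t=\m^{td}$ for $t\ge n/p$, which settles a conjecture of Eisenbud, Huneke, and Ulrich \cite{EHU}. What remains is to decide how accurate these bounds are.

\begin{conjecture}[\cite{Y1}]\label{conj:sharp}
The bound \eqref{eq:Yang} is sharp.
\end{conjecture}

\noindent Yang verified this for $p\le1$ and for $p\ge(n-1)/2$. Neither range covers a fixed $p\ge2$ with $n$ large. When $d\ge p+2$, truncated complete intersections have regularity linear in $n$; see Example~\ref{ex:exact}. The difficulty lies in the degrees $d\le p+1$, and above all in the case of quadrics. In these degrees $\m^d$ is the only $\m$-primary monomial ideal that is linear for $p$ steps \cite{DE}. To our knowledge, no family of $\m$-primary quadratic ideals with $p\ge2$ was known to have regularity growing faster than $\sqrt n$. Our first result shows that the true exponent is $1$ in every case.

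\begin{theorem}\label{thm:exponent}
Fix $p\ge1$, $d\ge2$, and $\eps>0$. For every sufficiently large $n$, there is an $\m$-primary ideal $I$ generated in degree $d$, with resolution virtually linear for $p$ steps, such that
\[\reg(S/I)\ge n^{1-\eps},\qquad \mu(I)\le n^{1+\eps},\qquad I^t\ne\m^{td}\ \text{ for all }1\le t\le n^{1-\eps}.\]
\end{theorem}

\noindent The second assertion should be compared with the lower bound $\binom{d+p}{p}+(n-p)\binom{d+p-1}{p}$ for $\mu(I)$, conjectured in \cite{Y2} and proved there when $d=2$ or $p=1$. Thus one family of ideals shows that the bounds on regularity, on generators, and on powers all have the correct exponent in $n$.

The proof of \eqref{eq:Yang} needs only the shape of \eqref{eq:complex}. In the spirit of the virtual resolutions of \cite{BES}, we call $I$ \textbf{weakly linear for $p$ steps} if there is an exact complex \eqref{eq:complex}, with arbitrary finite-dimensional vector spaces $W_i$, in which $W_0\to S_d$ has image $I_d$. The bound \eqref{eq:Yang} holds for these ideals as well (Lemma~\ref{lem:upper}). For this class our second result removes the $\eps$.

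\begin{theorem}\label{thm:linear}
For each $p\ge1$ there is a constant $c_p>0$ with the following property. For all $n\ge p$ and $d\ge2$, some $\m$-primary ideal $I$ generated in degree $d$ is weakly linear for $p$ steps and satisfies
\[\reg(S/I)\ge c_p(n+1)(d-1).\]
When $d\le p+1$, one can also arrange that $\mu(I)\le(n+1)/c_p$.
\end{theorem}

\noindent These theorems concern the order of growth. We do not prove the exact equality predicted by Conjecture~\ref{conj:sharp}, except in the cases listed in Example~\ref{ex:exact}. Nor do we determine the growth of regularity for resolutions that are linear, rather than virtually linear, for $p\ge d-1$ steps.

Both proofs start from the fact that an ideal with few generators has large regularity (Lemma~\ref{lem:few}). So we must build small linear complexes that are exact at every point of $\PP^n$. We realize $\PP^n$ as a linear system on an auxiliary variety whose dimension does not depend on $n$, and we deduce exactness from a depth estimate on that variety.

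\begin{example}\label{ex:powers}
Let $T=\CC[z_0,\dots,z_m]$, and let $U\subseteq T_e$ be a subspace with basis $f_0,\dots,f_n$. Define $I_U\subseteq S$ to be the ideal generated by the coefficients, with respect to $z$, of
\[(x_0f_0+\cdots+x_nf_n)^d.\]
It is $\m$-primary because $T$ is a domain. For $m=1$ and $U=T_n$, this is the ideal $I_{d,n}$ of \cite{BFL,RSWY}, which attains \eqref{eq:Yang} for $p=1$. The ideals in Theorem~\ref{thm:exponent} are the $I_U$ with $m$ large but fixed, $e\to\infty$, and $U$ a general subspace of dimension of order $e^{m-2p-1}$.
\end{example}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}
We work over $\CC$ and assume $p\ge1$ and $d\ge2$. We write $S=\Sym(U^*)$ with $\dim U=n+1$, so the points of $\PP^n$ are the lines in $U$. All ideals denoted $I$ are $\m$-primary and generated in degree $d$. Subvarieties are closed and irreducible. The number of \textbf{conditions} that a subvariety imposes on a space of sections is the codimension of the subspace vanishing on it.

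\subsection{Linear complexes}
A complex of vector bundles is exact at a given term if each of its fibers is exact there. Set $P_i=W_i^*$. To prove that \eqref{eq:complex} is exact, it therefore suffices to prove that its dual fiber
\begin{equation}\label{eq:fiber}
0\lra\CC\lra P_0\lra P_1\lra\cdots\lra P_p
\end{equation}
is exact at every nonzero $f\in U$.

\begin{lemma}\label{lem:strand}
Let $\operatorname{ev}_f\in I_d^*$ be evaluation at $f\in U$, and let $R\subseteq U\otimes I_d^*$ be the span of the tensors $f\otimes\operatorname{ev}_f$. For the linear strand of $I$, we have $P_0=I_d^*$ and
\[P_i=\left(\textstyle\bigwedge^iU\otimes I_d^*\right)\Big/\left(\textstyle\bigwedge^{i-1}U\wedge R\right)\quad\text{for }i\ge1.\]
The first map of \eqref{eq:fiber} sends $1$ to $\operatorname{ev}_f$, and the others are exterior multiplication by $f$.
\end{lemma}
\begin{proof}
The Koszul complex identifies $W_i$ with the kernel of $\bigwedge^iS_1\otimes I_d\to\bigwedge^{i-1}S_1\otimes S_{d+1}$. The differentials of the strand are induced by $\bigwedge^iS_1\to S_1\otimes\bigwedge^{i-1}S_1$; see \cite[Section~7B]{Eis}. Now dualize, and note that evaluations span $S_{d+1}^*$.
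\end{proof}

The next proof is the argument of \cite{Y1}, with tensor powers in place of exterior powers.

\begin{lemma}\label{lem:upper}
If $I$ is weakly linear for $p$ steps, then \eqref{eq:Yang} holds.
\end{lemma}
\begin{proof}
Let $\mc{K}^\bullet$ be the twist of \eqref{eq:complex} by $-d$, with $\mc{K}^0=\mc{O}$. Its only cohomology sheaf is a vector bundle in degree $-p-1$. Let $l=\lceil(n+1)/(p+1)\rceil$, let $j>l(d-1)$, and set $\mc{T}^\bullet=(\mc{K}^\bullet)^{\otimes l}(j)$. The cohomology of $\mc{T}^\bullet$ lies in degree $-l(p+1)<-n$, so $\mathbb{H}^0(\mc{T}^\bullet)=0$.

In the spectral sequence with $E_1^{a,b}=H^b(\mc{T}^a)$, only the rows $b=0,n$ can be nonzero, and $E_2^{0,0}=(S/I)_j$. The one remaining differential into this position comes from a subquotient of $H^n(\mc{T}^{-n-1})$. That group vanishes, since $\mc{T}^{-n-1}$ is a sum of line bundles of degree at least $j-n-1-l(d-1)\ge-n$. Hence $(S/I)_j=0$.
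\end{proof}

\subsection{Castelnuovo--Mumford regularity}
The regularity of $S/I$ is the largest degree in which $S/I$ is nonzero. In particular,
\begin{equation}\label{eq:powers}
I^t=\m^{td}\quad\Longrightarrow\quad td>\reg(S/I).
\end{equation}
We bound it from below by a Hilbert series estimate of Golod--Shafarevich type.

\begin{lemma}\label{lem:few}
We have $\reg(S/I)\ge(n+1)^2/(32\,\mu(I))$.
\end{lemma}
\begin{proof}
Write $N=n+1$, $\mu=\mu(I)\ge N$, and $s=\reg(S/I)$. Let $H(x)$ be the Hilbert series of $S/I$. Lifts of a homogeneous basis of $S/I$ generate $S$ as a module over $\Sym(I_d)$. So for $0<x<1$,
\[\frac{(1-x^d)^\mu}{(1-x)^N}\le H(x)\le2^sH(x/2)\le\frac{2^s}{(1-x/2)^N}.\]
Take $x=N/(8\mu)\le1/8$. Since $1-x\le(1-x/2)^2$ and $\log(1-x^d)\ge-2x^2$, we get
\[s\ge s\log2\ge\frac{Nx}{2}-2\mu x^2=\frac{N^2}{32\mu}.\qedhere\]
\end{proof}

\subsection{Linear spaces of regular sequences}

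\begin{lemma}\label{lem:avoid}
Let $M$ be a line bundle on a projective variety $X$ of dimension at least $p+1$. Let $G\subseteq H^0(X,M)$ be a subspace on which every subvariety of codimension at most $p$ imposes at least $h$ conditions. Let
\[(\delta_0,\dots,\delta_p)\colon F\lra H^0(X,M)^{\oplus(p+1)}\]
be a linear map of finite-dimensional spaces whose image contains $G^{\oplus(p+1)}$. If $U\subseteq F$ is a general subspace of a given dimension at most $h$, then for every nonzero $f\in U$ the common zero locus of $\delta_0f,\dots,\delta_pf$ has no component of codimension at most $p$.
\end{lemma}
\begin{proof}
The elements of $F$ for which the conclusion fails form a closed cone $Z$, and it suffices to show that $Z$ has codimension at least $h$. Choose a subspace $F'\subseteq F$ that maps isomorphically onto $G^{\oplus(p+1)}$. We bound the codimension of $Z$ in each coset of $F'$. There the sections $s_i=\delta_if$ vary independently over cosets of $G$.

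If $f\in Z$, there is a least $j\le p$ such that $s_j$ vanishes on a component of $\{s_0=\cdots=s_{j-1}=0\}$. By minimality, this locus has pure codimension $j$. Once $s_0,\dots,s_{j-1}$ are fixed, each of its finitely many components confines $s_j$ to an affine subspace of codimension at least $h$. This gives the required estimate.
\end{proof}

\section{Powers of forms}\label{sec:forms}

We keep the notation of Example~\ref{ex:powers}, with $m\ge p+1$ and $e\ge\max\{2,p\}$. Let $\Omega^j$ be the module of polynomial $j$-forms on $\CC^{m+1}$, graded by $\deg z_i=\deg\dd z_i=1$. Recall that a closed polynomial $j$-form is exact when $j\ge1$. Set
\[C^i=\left\{\zeta\in\Omega^{i+1}_{(d+i)e}\,:\,\dd\zeta=0\right\}.\]
For $f\in T_e$, exterior multiplication by $\dd f$ maps $C^i$ to $C^{i+1}$. Our first lemma is a homogeneous form of a classical division argument; compare \cite{Mal}.

\begin{lemma}\label{lem:deRham}
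If the partial derivatives of $f\in T_e$ generate an ideal of height at least $p+1$, then the following complex is exact:
\[0\lra\CC\xrightarrow{\ \dd(f^d)\ }C^0\xrightarrow{\ \dd f\wedge\ }C^1\xrightarrow{\ \dd f\wedge\ }\cdots\xrightarrow{\ \dd f\wedge\ }C^p.\]
\end{lemma}
\begin{proof}
Let $1\le j\le p$, and let $\zeta$ be a homogeneous closed $j$-form with $\dd f\wedge\zeta=0$. We claim that $\zeta=\dd f\wedge\alpha$ for a homogeneous $\alpha$ that lies in $\CC[f]$ if $j=1$ and is closed if $j\ge2$. The lemma is the case $\deg\zeta=(d+j-1)e$.

We induct on $\deg\zeta$, the claim being trivial in negative degrees. The complex $(\Omega^\bullet,\dd f\wedge)$ is the Koszul complex on the partial derivatives, so it is exact in degrees at most $p$. Thus $\zeta=\dd f\wedge\alpha$ for some $\alpha$ of degree $\deg\zeta-e$. As $\zeta$ is closed, $\dd f\wedge\dd\alpha=0$. The inductive hypothesis gives $\dd\alpha=\dd f\wedge\beta$. If $j=1$, then $\beta\in\CC[f]$, and so $\alpha\in\CC[f]$. If $j\ge2$, then $\beta$ is closed, say $\beta=\dd\gamma$. We may then replace $\alpha$ by the closed form $\alpha+\dd f\wedge\gamma$.
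\end{proof}

Next we identify $C^\bullet$ with the dual of the linear strand of $I_U$. The space $(I_U)_d^*$ is the span $U^d\subseteq T_{de}$ of the $d$-fold products of elements of $U$, and $\operatorname{ev}_f=f^d$. Put $\rho=\lfloor e/p\rfloor$, and define
\[J_k\colon U\otimes T_k\lra\Omega^1_{e+k},\quad f\otimes g\longmapsto g\,\dd f,\qquad R_U=\operatorname{span}\{f\otimes f^d:f\in U\}\subseteq U\otimes T_{de}.\]
We call $U$ \textbf{rich} if
\begin{enumerate}
\item $U^d=T_{de}$,
\item $J_\rho$ is surjective, and
\item $\dim\big((U\otimes T_{de})/R_U\big)\le\dim C^1$.
\end{enumerate}
Each of these is an open condition on the Grassmannian.

Suppose that (1) and (2) hold. Then $J_{de}$ is surjective, and contracting with the Euler vector field gives $U^{d+1}=U\cdot T_{de}=T_{(d+1)e}$. Therefore
\begin{equation}\label{eq:JR}
J_{de}(R_U)=\dd T_{(d+1)e}.
\end{equation}
Since $\Omega^1_{(d+1)e}/\dd T_{(d+1)e}\cong C^1$, condition (3) is then equivalent to
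\begin{equation}\label{eq:kerJ}
\ker J_{de}\subseteq R_U.
\end{equation}

\begin{lemma}\label{lem:identify}
If $U$ is rich, then for each $f\in U$ the complex \eqref{eq:fiber} attached to the linear strand of $I_U$ is isomorphic to the complex in Lemma~\ref{lem:deRham}.
\end{lemma}
\begin{proof}
Let $\mc{J}=\mc{O}_{\PP^m}(e-1)^{\oplus(m+1)}$. By (2), taking gradients gives an exact sequence of vector bundles
\[0\lra\mc{N}\lra U\otimes\mc{O}_{\PP^m}\lra\mc{J}\lra0\]
with $H^1(\mc{N}(\rho))=0$. The same sequence shows that $H^j(\mc{N}(\rho+1-j))=0$ for $j\ge2$, so $\mc{N}$ is $(\rho+1)$-regular. By \cite[Corollary~1.8.10]{Laz}, $\Sym^k\mc{N}$ is $k(\rho+1)$-regular, and $k(\rho+1)\le e+p\le de$ for $k\le p$. For $1\le i\le p$, consider the exact complex
\[0\lra\Sym^i\mc{N}\lra\cdots\lra\textstyle\bigwedge^{i-1}U\otimes\mc{N}\lra\bigwedge^iU\otimes\mc{O}_{\PP^m}\lra\bigwedge^i\mc{J}\lra0.\]
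After twisting by $de$, no term has higher cohomology. Taking global sections, we find that
\[\Phi_i\colon\textstyle\bigwedge^iU\otimes T_{de}\lra\Omega^i_{(d+i)e},\qquad f_1\wedge\cdots\wedge f_i\otimes g\longmapsto g\,\dd f_1\wedge\cdots\wedge\dd f_i,\]
is surjective with kernel $\bigwedge^{i-1}U\wedge\ker J_{de}$. By \eqref{eq:kerJ}, this kernel lies in $\bigwedge^{i-1}U\wedge R_U$.

By \eqref{eq:JR}, the image of $\bigwedge^{i-1}U\wedge R_U$ under $\Phi_i$ is spanned by the forms $\dd(g\,\dd f_1\wedge\cdots\wedge\dd f_{i-1})$ with $g\in T_{(d+1)e}$. Since $\Phi_{i-1}$ is surjective (with $\Phi_0$ the identity), this image is $\dd\Omega^{i-1}_{(d+i)e}$. Lemma~\ref{lem:strand} now gives
\[P_i\cong\Omega^i_{(d+i)e}\big/\dd\Omega^{i-1}_{(d+i)e}\overset{\dd}{\cong}C^i,\]
and likewise $P_0=T_{de}\cong C^0$. These isomorphisms carry $\operatorname{ev}_f$ to $\dd(f^d)$ and, up to sign, multiplication by $f$ to multiplication by $\dd f$.
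\end{proof}

The hypothesis of Lemma~\ref{lem:deRham} can hold for all nonzero $f\in U$ only if $U$ is a small part of $T_e$, so we need small rich subspaces. Suppose that $m+1=bq$, and divide the variables into $b$ \textbf{blocks} of size $q$. Let $U_0\subseteq T_e$ be the span of the monomials that omit every variable of at least one block. Then
\begin{equation}\label{eq:dimU0}
\dim U_0\le b\binom{e+m-q}{m-q}.
\end{equation}

\begin{lemma}\label{lem:rich}
If $b\ge d+p+7$ and $e$ is sufficiently large, then every subspace of $T_e$ containing $U_0$ is rich.
\end{lemma}
\begin{proof}
We first reduce to $U=U_0$. Conditions (1) and (2) pass to larger subspaces. For $f\in U_0$ and $g\in U$, polarization shows that $g\otimes f^d+d\,f\otimes f^{d-1}g\in R_U$. If $U_0$ satisfies (1), it follows that $(U_0\otimes T_{de})/R_{U_0}$ surjects onto $(U\otimes T_{de})/R_U$. So (3) passes to $U$ as well.

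For $w\in\NN^{m+1}$, let $|w|$ be the sum of its entries, which we call its size, and let $w_B$ be its restriction to a block $B$. Inequalities between vectors are entrywise, and $\epsilon_i$ is the $i$-th unit vector. Let $\Sigma$ be the set of vectors of size $e$ that vanish on some block. We use two elementary facts.
\begin{enumerate}
\item[(a)] The vectors $a\in\NN^{m+1}$ of a fixed size with $a\le c$ are connected by \textbf{moves} $a\mapsto a+\epsilon_i-\epsilon_j$. If $|c|>e$, then those of size $e$ span $\CC^{\supp c}$, since every $\epsilon_i-\epsilon_j$ with $i,j\in\supp c$ is a difference of two of them.
\item[(b)] If $|c|=de$ and $|c_{B_1}|,|c_{B_2}|\le e$ for two distinct blocks, then $c$ is a sum of $d$ vectors of size $e$, each vanishing on $B_1$ or on $B_2$. Indeed, choose the first summand to agree with $c$ on $B_1$ and to vanish on $B_2$, and split the remainder arbitrarily.
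\end{enumerate}

Condition (1) follows from (b), because $b\ge d+2$.

For (2), let $|w|=e+\rho$. The part of $\Omega^1$ of multidegree $w$ is $\CC^{\supp w}$, with basis $z^w\,\dd z_i/z_i$. In this basis
\begin{equation}\label{eq:Jmon}
z^{w-a}\,\dd(z^a)=a.
\end{equation}
There are two blocks $B$ with $|w_B|\le(e+\rho)/(b-1)$, and this is less than $\rho$ for large $e$. Deleting either block from $w$ leaves a vector of size greater than $e$. By (a), the vectors $a\in\Sigma$ with $a\le w$ span $\CC^{\supp w}$, which proves (2).

It remains to prove \eqref{eq:kerJ}. Fix $w$ of size $(d+1)e$. The part of $U_0\otimes T_{de}$ of multidegree $w$ has basis $z^a\otimes z^{w-a}$, indexed by $\Sigma_w=\{a\in\Sigma:a\le w\}$. By polarization, a functional on it that kills $R_{U_0}$ is a function $\phi\colon\Sigma_w\to\CC$ such that
\begin{equation}\label{eq:phi}
\phi(a_0)+\cdots+\phi(a_d)=0\quad\text{whenever }a_0+\cdots+a_d=w.
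\end{equation}
In view of \eqref{eq:Jmon}, we must show that $\phi$ is the restriction of a linear function on $\CC^{m+1}$. Call a block $B$ \textbf{light} if $|w_B|<e$. At most $d+1$ blocks are not light, so at least six are light. For a light block $B$, set $F_B=\{a\in\Sigma_w:a_B=0\}$.

\emph{Step 1: $\phi$ is linear on $F_B$.} Take distinct $i,j\in\supp w\setminus B$, and let $w'=w-\epsilon_i-\epsilon_j$. For $u\le w'$ of size $e-1$ with $u_B=0$, set
\[\Delta(u)=\phi(u+\epsilon_i)-\phi(u+\epsilon_j).\]
We claim that $\Delta$ is constant. By (a), it suffices to compare two such vectors $u$ and $\tilde u=u+\epsilon_k-\epsilon_l$. Choose a light block $B'\ne B$ containing none of $i,j,k,l$. There is a vector $v\in\NN^{m+1}$ with
\[v\le w'-u-\epsilon_k,\qquad|v|=e-1,\qquad v_B=0,\qquad v_{B'}=(w-u)_{B'}.\]
Indeed, the prescribed part has size at most $e-1$, while the part of $w'-u-\epsilon_k$ outside $B$ has size at least $(d-1)e-1\ge e-1$. The vector $w'-u-v$ has size $(d-1)e$ and vanishes on $B'$, so it is a sum of $d-1$ elements of $\Sigma_w$. Applying \eqref{eq:phi} twice gives
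\[\phi(u+\epsilon_i)+\phi(v+\epsilon_j)=\phi(u+\epsilon_j)+\phi(v+\epsilon_i),\]
that is, $\Delta(u)=\Delta(v)$. The same argument gives $\Delta(\tilde u)=\Delta(v)$, and the claim follows.

Denote the constant by $c_{ij}$, so that $c_{ji}=-c_{ij}$. For distinct $i,j,k\in\supp w\setminus B$, choose $u\le w-\epsilon_i-\epsilon_j-\epsilon_k$ of size $e-1$ with $u_B=0$. Evaluating at $u$ gives $c_{ij}+c_{jk}=c_{ik}$. Hence $c_{ij}=\lambda_i-\lambda_j$ for some vector $\lambda$. By (a), $\phi(a)-\lambda\cdot a$ is constant on $F_B$. Since $|a|=e$, the constant can be absorbed into $\lambda$.

\emph{Step 2: $\phi$ is linear on $\Sigma_w$.} Take distinct light blocks $B_1,B_2$. By (a), the set $F_{B_1}\cap F_{B_2}$ spans $\CC^{\supp w\setminus(B_1\cup B_2)}$. So the two linear functions from Step~1 agree on this space, and a single linear function $\lambda$ agrees with $\phi$ on $F_{B_1}\cup F_{B_2}$. For any $a\in\Sigma_w$, fact (b) writes $w-a$ as a sum of $d$ elements of $F_{B_1}\cup F_{B_2}$. Then \eqref{eq:phi} gives $\phi(a)=\lambda(a)-\lambda(w)$. Taking $a\in F_{B_1}$ shows that $\lambda(w)=0$. Thus $\phi=\lambda$ on $\Sigma_w$.
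\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $q=2p+2$. Choose $b\ge d+p+7$ so large that $m=bq-1$ satisfies $m/(m-2p-1)\le1+\eps/2$. We apply Lemma~\ref{lem:avoid} with
\[X=\PP^m,\quad M=\mc{O}(e-1),\quad F=T_e,\quad\delta_i=\partial/\partial z_i,\quad G=\CC[z_{p+1},\dots,z_m]_{e-1}.\]
For $g_0,\dots,g_p\in G$, the form $z_0g_0+\cdots+z_pg_p$ maps to $(g_0,\dots,g_p)$. (This way of decoupling the derivatives is modeled on \cite{Poo}.) The cone over a subvariety of codimension at most $p$ has dimension at least $m+1-p$. So at least $m-2p$ of the variables $z_{p+1},\dots,z_m$ are algebraically independent on it, and the lemma applies with
\[h=h(e)=\binom{e+m-2p-2}{m-2p-1}.\]

Given a large $n$, let $e$ be the least integer with $h(e)\ge n+1$. The polynomial $h(e)$ has degree $m-2p-1$, while the bound \eqref{eq:dimU0} has degree $m-2p-2$. Hence
\[\dim U_0\le h(e-1)<n+1\le h(e).\]
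By Lemma~\ref{lem:rich} and the openness of richness, a general subspace $U\subseteq T_e$ of dimension $n+1$ is rich. By Lemma~\ref{lem:avoid}, all of its nonzero elements satisfy the hypothesis of Lemma~\ref{lem:deRham}. Lemmas~\ref{lem:deRham} and~\ref{lem:identify} show that the resolution of $I_U$ is virtually linear for $p$ steps.

Finally, $\mu(I_U)=\binom{de+m}{m}=O(e^m)=O(n^{1+\eps/2})$. For large $n$, Lemma~\ref{lem:few} gives $\reg(S/I_U)\ge d\,n^{1-\eps}$, and \eqref{eq:powers} gives the assertion about powers.
\end{proof}

\section{Abelian varieties}\label{sec:abelian}

The factor $n^\eps$ was lost because a linear subspace of $\PP^m$ imposes a vanishing proportion of conditions on forms of large degree. We now replace $\PP^m$ by a variety on which every subvariety of codimension at most $p$ imposes a fixed proportion.

Let $(A,L)$ be a very general polarized abelian variety of dimension $g=p+1$ and type $(1,\dots,1,D)$, and set $M=L^{\otimes2}$. We use the following facts, all of which can be found in \cite{BL}.
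\begin{enumerate}
\item[(A1)] The class of a subvariety of codimension $j$ is a rational multiple of $c_1(L)^j$. This is a theorem of Mattuck \cite{Mat}.
\item[(A2)] The bundle $M$ is globally generated, and $h^0(M^{\otimes k})=(2k)^gD$ for $k\ge1$.
\item[(A3)] The group $K(M)$ of translations preserving $M$ acts projectively on $H^0(M)$, and this action is irreducible.
\item[(A4)] There is an isogeny $\pi\colon A'\to A$ and an ample line bundle $\Theta$ on $A'$ with $h^0(\Theta)=1$. Ample line bundles on $A'$ have no higher cohomology.
\end{enumerate}
The next lemma combines a divisibility argument, as in Koll\'ar's examples \cite{Kol}, with a descent on the codimension familiar from zero estimates on algebraic groups \cite{Phi}. Set $\tau=2^pp!+1$.

\begin{lemma}\label{lem:large}
A subvariety $Y\subseteq A$ of codimension $j\le p$ imposes at least $h^0(M)/\tau^j$ conditions on $H^0(M)$.
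\end{lemma}
\begin{proof}
In a suitable basis of $H^1(A,\mathbb{Z})$, we have
\[c_1(L)=\xi_1\wedge\eta_1+\cdots+\xi_p\wedge\eta_p+D\,\xi_g\wedge\eta_g.\]
The class $c_1(L)^j/j!$ is integral. It is primitive, since $\xi_1\wedge\eta_1\wedge\cdots\wedge\xi_j\wedge\eta_j$ appears in it with coefficient $1$. By (A1), $[Y]$ is a positive integer multiple of this class. Therefore
\begin{equation}\label{eq:degree}
\deg_MY=M^{g-j}\cdot Y\ge\frac{M^g}{2^jj!}>\frac{M^g}{\tau}.
\end{equation}

Let $h_Y$ be the number of conditions imposed by $Y$. We induct on $j$, the case $j=0$ being clear. Each translate of $Y$ by $K(M)$ also imposes $h_Y$ conditions. Suppose first that there are at most $\tau$ distinct translates. The sections vanishing on all of them form an invariant subspace, which is proper by (A2) and hence zero by (A3). Thus $\tau h_Y\ge h^0(M)$.

Otherwise, choose $\tau$ distinct translates. The sections vanishing on them form a subspace of codimension at most $\tau h_Y$; let $Z$ be its zero locus. The degrees of the irreducible components of $Z$ sum to at most $M^g$. This is B\'ezout's inequality: cutting by one section at a time never increases the sum. By \eqref{eq:degree}, one of the chosen translates is not a component of $Z$. So $Z$ has a component $Y'$ of codimension less than $j$, and by induction
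\[\tau h_Y\ge h_{Y'}\ge h^0(M)/\tau^{j-1}.\qedhere\]
\end{proof}

For a subspace $U\subseteq H^0(M)^{\oplus(p+1)}$, consider the polynomial map of degree $d$
\begin{equation}\label{eq:monomials}
U\lra\bigoplus_{|\alpha|=d}H^0(M^{\otimes d}),\qquad f=(f_0,\dots,f_p)\longmapsto\left(f_0^{\alpha_0}\cdots f_p^{\alpha_p}\right)_{\alpha}.
\end{equation}
Let $I\subseteq S=\Sym(U^*)$ be the ideal generated by its coordinates. This ideal is $\m$-primary, and by (A2),
\begin{equation}\label{eq:mu}
\mu(I)\le\binom{d+p}{p}d^{p+1}h^0(M).
\end{equation}

\begin{lemma}\label{lem:theta}
Suppose that $f_0,\dots,f_p$ have only finitely many common zeros for every nonzero $f\in U$. Then $I$ is weakly linear for $p$ steps.
\end{lemma}
\begin{proof}
Let $Q=\CC[y_0,\dots,y_p]$. The ideal $(y_0,\dots,y_p)^d$ has a linear resolution of length $p$. Dualizing the resolution of its quotient ring gives a complex
\[0\lra Q\lra G_0\otimes Q(d)\lra G_1\otimes Q(d+1)\lra\cdots\lra G_p\otimes Q(d+p)\lra0\]
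that is locally split exact away from the origin. Its first map lists the monomials of degree $d$, and the others are linear.

Fix a nonzero $f\in U$. Substitute $y_i=\pi^*f_i$ and tensor with $\Theta$ to obtain a complex of vector bundles on $A'$,
\begin{equation}\label{eq:sheaves}
0\lra\Theta\lra G_0\otimes\Theta\otimes\pi^*M^{\otimes d}\lra\cdots\lra G_p\otimes\Theta\otimes\pi^*M^{\otimes(d+p)}.
\end{equation}
It has length $p+1=\dim A'$ and is exact outside a finite set. By the acyclicity lemma of Peskine and Szpiro, \eqref{eq:sheaves} is exact. Its terms have no higher cohomology by (A4), so it remains exact on global sections. Writing $H^0(\Theta)=\CC\theta$ and $P_i=G_i\otimes H^0(\Theta\otimes\pi^*M^{\otimes(d+i)})$, we obtain an exact sequence
\[0\lra\CC\lra P_0\lra\cdots\lra P_p.\]
(The twist by $\Theta$ is needed here: without it, the groups $H^i(\mc{O}_A)$ would appear as cohomology.)

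The spaces $P_i$ do not depend on $f$, the first map has degree $d$ in $f$, and the others are linear in $f$. So these sequences are the dual fibers \eqref{eq:fiber} of an exact complex \eqref{eq:complex} with $W_i=P_i^*$. The first map is \eqref{eq:monomials} followed, in each component, by the injective linear map $s\mapsto\theta\cdot\pi^*s$. Hence $W_0\to S_d$ has image $I_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose first that $d\le p+1$. Let $D$ be the least integer with $2^gD\ge\tau^p(n+1)$. Since $\tau^p(n+1)\ge2^g$, we have
\[\tau^p(n+1)\le h^0(M)\le2\tau^p(n+1).\]
By Lemma~\ref{lem:large}, we can apply Lemma~\ref{lem:avoid} with $X=A$, $G=H^0(M)$, $F=G^{\oplus(p+1)}$, and $h=n+1$. It yields a subspace $U$ of dimension $n+1$ satisfying the hypothesis of Lemma~\ref{lem:theta}. The resulting ideal is weakly linear for $p$ steps. By \eqref{eq:mu} and Lemma~\ref{lem:few},
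\[\mu(I)\le C(n+1)\quad\text{and}\quad\reg(S/I)\ge\frac{n+1}{32C},\qquad\text{where }C=2\tau^p\binom{2p+1}{p}(p+1)^{p+1}.\]

Now suppose that $d\ge p+2$, and let $a=\lfloor(d-1)/(p+1)\rfloor\ge1$. Following the truncation principle of \cite{EHU}, set $J=(x_0^{a+1},\dots,x_n^{a+1})$ and $I=J\cap\m^d$. For $j>d$, the Koszul complex gives $\Tor_i(I,\CC)_{i+j}=\Tor_i(J,\CC)_{i+j}$. This vanishes for $i\le p$, because $(i+1)a+1\le d$. Thus the resolution of $I$ is linear for $p$ steps, and
\[\reg(S/I)\ge(n+1)a\ge\frac{(n+1)(d-1)}{2(p+1)}.\]
The constant $c_p=1/(32pC)$ works in both cases.
\end{proof}

\begin{example}\label{ex:exact}
Known results give two further families in which \eqref{eq:Yang} is an equality. In both, the resolution is linear for $p$ steps.
\begin{enumerate}
\item Suppose that $p+1$ divides both $n+1$ and $d-1$. The ideal $J\cap\m^d$ above has $\reg(S/I)=(n+1)(d-1)/(p+1)$; compare \cite{DE}.
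\item Suppose that $d=2$ and $(n-2)/3\le p<(n-1)/2$, so that the bound equals $3$. A general curve of genus $n+3\ge2p+5$ has Clifford index at least $p+2$. By Voisin's proof of the generic Green conjecture \cite{V1,V2}, its canonical ideal is generated by quadrics and is linear for $p$ steps. An Artinian reduction of its canonical ring has $n+1$ variables and regularity $3$.
\end{enumerate}
\end{example}

\end{document}
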